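\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm,titlesec}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\titleformat{\subsection}[hang]{\scshape\bfseries}{\thesubsection.}{4pt}{}
\allowdisplaybreaks

\newcommand\ex{\mathop{\mathbb{E}}}
\newcommand\id{\mathbbm{1}}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{center}\Large\bfseries\scshape Oriented graphs of skew corners in dense sets\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\centerline{\textbf{Abstract}}
Given $A\subseteq[n]\times[n]$, draw an arc from a point $(x,y)\in A$ to a point $(x+a,y')\in A$ whenever $a\neq0$ and $(x,y+a)\in A$, so that arcs correspond to skew corners. Mili\'cevi\'c, and independently Jaber, Lovett and Ostuni, proved that there is at least one arc once $A$ has density $\exp(-c\log^c n)$. We prove that, at density $\exp(-(\log n)^{1/10-o(1)})$, this digraph contains any given oriented graph, with or without directed cycles. For a weaker notion of containment, we show that sets of constant density contain all oriented graphs on $(\log n)^{1-o(1)}$ vertices, and that this exponent is optimal.
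\end{quote}

\section{Introduction}

A \textit{skew corner} is a triple of points $(x,y),(x,y+a),(x+a,y')$, and it is \textit{non-trivial} when $a\neq0$. Motivated by group-theoretic approaches to matrix multiplication, Pratt~\cite{Pratt} asked for the largest size $s(n)$ of a subset of $[n]\times[n]$ with no non-trivial skew corner. Following a construction of Pohoata and Zakharov~\cite{PZ}, Beker~\cite{Beker} proved that $s(n)\geq\exp(-O(\sqrt{\log n}))n^2$. An upper bound of the same shape,
\begin{equation}\label{known}s(n)\leq\exp(-\Omega(\log^cn))n^2,\end{equation}
was obtained by Mili\'cevi\'c~\cite{Mil} and by Jaber, Lovett and Ostuni~\cite{JLO}, in the latter case with $c=1/12$. Both proofs build on the work of Kelley and Meka~\cite{KM} on Roth's theorem. A bound of this shape, with a smaller exponent, is now also known for ordinary corners~\cite{JLLOS}.

In this paper we strengthen the conclusion of~\eqref{known}. Rather than a single skew corner, we find a set of points any two of which span a skew corner, with the orientations prescribed in advance.

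Let $G$ be an abelian group and let $A\subseteq G\times G$. The \textit{columns} of $A$ are the sets $A_x=\{y\colon(x,y)\in A\}$. For points $P=(x,y)$ and $Q=(x',y')$ of $A$ with $x\neq x'$, write
\[P\to Q\qquad\text{if}\qquad(x,y+x'-x)\in A.\]
Let $H$ be an \textit{oriented graph}, i.e.\ a digraph without loops or cycles of length 2. A \textit{skew copy} of $H$ in $A$ is a family of points $P_v\in A$, $v\in V(H)$, lying in distinct columns, such that $P_u\to P_v$ for every arc $uv$. A skew copy of a single arc is a non-trivial skew corner. A skew copy of the cyclic triangle consists of the six points
\[(x,y),\ (x,y+a),\quad(x+a,y'),\ (x+a,y'+b),\quad(x+a+b,y''),\ (x+a+b,y''-a-b).\]
As far as we can see, patterns with directed cycles cannot be reached by repeated use of~\eqref{known} or of the corners theorem. Our main result covers all oriented graphs, with an exponent that does not depend on the graph.

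\begin{theorem}\label{main}There is an absolute constant $C$ for which the following holds. Let $H$ be an oriented graph on $k\geq2$ vertices, let $n\geq16$, and suppose that $A\subseteq[n]\times[n]$ contains no skew copy of $H$. Then
\[|A|\leq4\exp\bigg(-k^{-C}\Big(\frac{\log n}{\log\log n}\Big)^{1/10}\bigg)n^2.\]
\end{theorem}

We get better bounds if different arcs leaving a vertex may use different points of its column. A \textit{weak skew copy} of $H$ is a family of distinct $x_v\in G$, indexing non-empty columns, such that $x_v-x_u\in A_{x_u}-A_{x_u}$ for every arc $uv$. The two notions agree for paths and cycles. The next theorem treats both, and it separates the number of columns from their size.

\begin{theorem}\label{general}There is an absolute constant $C$ for which the following holds. Let $G$ be an abelian group of finite order $N\geq16$, let $L,M\geq1$, and suppose that at least $e^{-M}N$ columns of $A\subseteq G\times G$ have size at least $e^{-L}N$. Let $H$ be an oriented graph on $k\geq2$ vertices.
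\begin{itemize}
\item[\textbf{(i)}] If $\log N\geq k^CL^7(M+L^3)\log\log N$, then $A$ contains a skew copy of $H$.
\item[\textbf{(ii)}] If $\log N\geq CL^5(M+kL^2)\log\log N$, then $A$ contains a weak skew copy of $H$.
\end{itemize}
\end{theorem}

Part \textbf{(ii)} gives~\eqref{known} for every $c<1/7$, but its main feature is that it is linear in $M$ and in $k$. Fix $\alpha>0$. Linearity in $M$ shows that a skew corner-free subset of $[n]\times[n]$ has at most $n^{1-\Omega_\alpha(1/\log\log n)}$ columns of size at least $\alpha n$. Linearity in $k$ shows that a set of density $\alpha$ contains weak skew copies of all oriented graphs on $\Omega_\alpha(\log n/\log\log n)$ vertices. The latter is optimal up to a factor $O_\alpha((\log\log n)^2)$ when $\alpha$ is small.

\begin{theorem}\label{lower}For all large $n$ there is a set $A\subseteq[n]\times[n]$, all of whose columns have size at least $500^{-3}n$, in which every weak skew copy of a transitive tournament has $O(\log n\log\log n)$ vertices.\end{theorem}

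\noindent\textbf{Remark.} These results fall short of the statement one would like in two respects. Firstly, we do not reach the exponent $1/2$ of Beker's construction, even for a single arc. Secondly, we cannot treat cycles of length 2, which correspond to parallelograms $(x,y),(x,y+a),(x+a,y'),(x+a,y'+a)$. Our counting argument needs each pair of vertices to carry at most one constraint.

\subsection{Proof overview}

We look for a large set $\Omega\subseteq A$ on which the arcs are evenly distributed. As in~\cite{Mil}, we do this by increasing the density of the columns on translates of a common Bohr set, discarding some of the columns as we go. The argument has four steps.
\begin{itemize}
\item[\textbf{Step 1.}] \textbf{Density increment.} Suppose that averaging the columns along a set $Z$ produces functions with an unexpectedly large $L^r$ norm. Sifting and almost-periodicity then give a density increment for many columns at once. The sifting exponent does not depend on the density of $Z$, so the increase in rank is only linear in the logarithm of that density. This is the source of the linearity in Theorem~\ref{general}.
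\item[\textbf{Step 2.}] \textbf{Iteration.} We repeat until no such $Z$ exists, even for large subfamilies of columns.
\item[\textbf{Step 3.}] \textbf{Upper bound for arcs.} At that point, few points send too many arcs to any given large set of columns.
\item[\textbf{Step 4.}] \textbf{Lower bound for arcs.} There are also nearly the expected number of arcs between any two large sets of columns.
\end{itemize}
Weak copies can then be built greedily. For skew copies, we pass to a subset on which all in-degrees and out-degrees are large, and add one vertex at a time. This last part adapts the counting method of Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}, which rests on the grid norm inequalities of Kelley, Lovett and Meka~\cite{KLM}. Sifting and the use of non-negative odd moments are due to Kelley and Meka~\cite{KM}. Like Raghavan~\cite{Rag}, we take care to lose only a polylogarithmic factor in the radius at each step.

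\section{Preliminaries}

From now on $G$ is a finite abelian group of order $N$. Averages $\ex_{x\in X}$ and norms $\|\cdot\|_p$ are taken with respect to uniform probability measures. We write $JB$ for the $J$-fold sumset of $B$. All implicit constants are absolute.

\subsection{Bohr sets}

For a non-empty set $\Gamma$ of characters and $\rho>0$, the \textit{Bohr set} of \textit{rank} $d=|\Gamma|$ and \textit{radius} $\rho$ is
\[B=\{x\in G\colon|\gamma(x)-1|\leq\rho\text{ for all }\gamma\in\Gamma\}.\]
Its dilate $B_\lambda$ has the same frequency set and radius $\lambda\rho$. We call $B$ \textit{regular} if $\big||B_{1+\lambda}|-|B|\big|\leq100d|\lambda||B|$ whenever $|\lambda|\leq1/100d$. Apart from dilates, all our Bohr sets have radius at most 1. We use two standard facts (see~\cite[Section 4.4]{TV} and~\cite{BS}): $|B|\geq(\rho/2\pi)^dN$, and $B_\lambda$ is regular for some $\lambda\in[1/2,1]$.

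Let $B$ be regular, $J\in\mathbb{N}$ and $\eta\in(0,1]$. A \textit{$(J,\eta)$-narrowing} of $B$ is a regular dilate $W=B_\lambda$ with $\eta/200Jd\leq\lambda\leq\eta/100Jd$. It always exists, and it satisfies
\[JW\subseteq B\qquad\text{and}\qquad|B+JW|\leq(1+\eta)|B|.\]

The following is a form of Sanders's local version~\cite{Sanders} of Chang's lemma~\cite{Chang}.

\begin{lemma}\label{chang}Let $W$ be a regular Bohr set of rank $d$ and radius $\rho$, and let $D\geq1$ and $\eta\in(0,1]$. Let $T$ be a random non-empty subset of $W$ with $\ex\log(|W|/|T|)\leq D$, and let $\Delta$ be the set of characters $\gamma$ with $\ex_T|\ex_{x\in T}\gamma(x)|^2\geq1/2$. Then there is a regular Bohr set $\tilde B\subseteq W$, of rank at most $d+20D$ and radius at least $\rho(\eta/2dD)^{O(1)}$, such that $|\gamma(t)-1|\leq\eta$ for all $\gamma\in\Delta$ and $t\in\tilde B$.\end{lemma}

\begin{proof}Let $J=\lceil20D\rceil$, let $W'$ be a $(J,1)$-narrowing of $W$, and let $\Sigma$ be the set of characters $\xi$ with $|\ex_{x\in W'}\xi(x)|\geq1/2$. Let $\sigma$ be the law of the sum of a uniform element of $W+JW'$ and $J$ uniform elements of $W'$, all independent. Then $\sigma(x)\geq1/2|W|$ for $x\in W$, and $|\sum_x\sigma(x)\xi(x)|\leq2^{-J}$ for $\xi\notin\Sigma$.

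Call $\Lambda\subseteq\Delta$ \textit{independent} if no product $\prod_{\gamma\in\Lambda}\gamma^{e_\gamma}$, with $e\in\{-1,0,1\}^\Lambda$ non-zero, lies in $\Sigma$. Suppose that $\Lambda$ is independent and has size $J$. For fixed $T$, put $a_\gamma=\ex_{x\in T}\gamma(x)$ and $F=\prod_{\gamma\in\Lambda}(1+\frac12\operatorname{Re}\overline{a_\gamma}\gamma)$. Expanding the product gives $\sum_x\sigma(x)F(x)\leq1+(3/2)^J2^{-J}\leq2$. As $\log(1+u)\geq u-u^2$ for $|u|\leq1/2$,
\[\frac14\sum_{\gamma\in\Lambda}|a_\gamma|^2\leq\ex_{x\in T}\log F(x)\leq\log\ex_{x\in T}F(x)\leq\log\frac{4|W|}{|T|}.\]
Averaging over $T$ gives $J/8\leq D+\log4$, which is false.

Hence a maximal independent set $\Lambda$ has fewer than $J$ elements, and every $\gamma\in\Delta$ is the product of an element of $\Sigma$ and at most $J$ elements of $\Lambda\cup\Lambda^{-1}$. Let $W''$ be a $(1,\eta/8)$-narrowing of $W'$. Its radius is at most $\eta/2J$. For $\xi\in\Sigma$ and $t\in W''$ we have
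\[|\xi(t)-1|\leq2|W'\triangle(W'+t)|/|W'|\leq\eta/2.\]
To obtain $\tilde B$, add $\Lambda$ to the frequency set of $W''$ and pass to a regular dilate by a factor in $[1/2,1]$.\end{proof}

\subsection{Almost-periodicity}

Both almost-periodicity and sifting use the following sampling procedure.

\begin{lemma}\label{sample}Let $Z\subseteq W$ satisfy $|Z|\geq e^{-D}|W|$, and let $W'$ be a non-empty set with $|W-W'|\leq2|W|$. Choose $c\in W'$ and $z_1,\dots,z_m\in Z$ uniformly and independently, and set
\[w=(z_1-c,\dots,z_m-c),\qquad T_w=\{c'\in W'\colon w_i+c'\in Z\text{ for all }i\}.\]
Then, given $w$, the element $c$ is uniform on $T_w$, and $\ex_w|W'|/|T_w|\leq(2e^D)^m$.\end{lemma}

\begin{proof}The pair $(c,w)$ is uniform on the $|W'||Z|^m$ pairs with $c\in T_w$. Thus the expectation equals $|Z|^{-m}$ times the number of $w$ with $T_w\neq\emptyset$, and all such $w$ lie in $(W-W')^m$.\end{proof}

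The next result is a variant of the almost-periodicity theorem of Croot and Sisask~\cite{CS} and Sanders~\cite{Sanders}. The martingale argument and the use of Bernstein's inequality in its proof are due to Fei~\cite{Fei}. We need a version relative to a Bohr set, so we give the details. It is important that $\tilde B$ does not depend on $E$ and $Y$.

\begin{proposition}\label{ap}Let $W$ be a regular Bohr set of rank $d$ and radius $\rho$, let $D,q\geq1$ and $\eps\in(0,1]$, and let $Z\subseteq W$ satisfy $|Z|\geq e^{-D}|W|$. Put $d'=\eps^{-3}q^2D$. Then there is a regular Bohr set $\tilde B\subseteq W$, of rank at most $d+O(d')$ and radius at least $\rho(2dd')^{-O(1)}$, with the following property. Whenever $E\neq\emptyset$ and $Y$ are subsets of $G$ with $|Y|,|E+W|\leq e^q|E|$, the function
\[\Phi(t)=\ex_{a\in E,z\in Z}\id_Y(a+z+t)\]
satisfies $|\Phi(t)-\Phi(0)|\leq\eps$ for all $t\in\tilde B$.\end{proposition}

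\begin{proof}Let $j=\lceil q+\log_2(8/\eps)\rceil$ and $m=\lceil32jq/\eps^2\rceil$, and let $W'$ be a $(2j,1)$-narrowing of $W$. Sample $c,z,w$ as in Lemma~\ref{sample}. Then choose a fresh uniform $c'\in T_w$, and put $\tau=c'-c$ and $z'_i=z_i+\tau$. Both $z$ and $z'$ are uniform on $Z^m$. Write
\[h(y)=\ex_{u\in Z}\id_Y(y+u),\qquad e_z(y)=\frac1m\sum_{i=1}^m\id_Y(y+z_i)-h(y).\]
Then $h(y+\tau)-h(y)=e_{z'}(y)-e_z(y+\tau)$ for every $y$.

Fix $t\in G$. Take independent copies $(z^l,z'^l,\tau_l)$, $l\in[j]$, of $(z,z',\tau)$, and an independent uniform $y_0\in E+t$. With $y_l=y_{l-1}+\tau_l$ we have
\[h(y_j)-h(y_0)=\sum_{l=1}^je_{z'^l}(y_{l-1})-\Xi,\qquad\text{where }\ \Xi=\sum_{l=1}^je_{z^l}(y_l).\]
The first sum has mean zero, because $z'^l$ is independent of $y_{l-1}$. To treat $\Xi$, we sum over the endpoint $y_j\in E+t+W$ in place of $y_0$. For real $\lambda$,
\[\ex e^{\lambda\Xi}\leq\frac1{|E|}\sum_{y\in E+t+W}\ex\exp\Big(\lambda\sum_{l=1}^je_{z^l}(y-\tau_{l+1}-\dots-\tau_j)\Big)\leq e^{q+j\lambda^2/8m}.\]
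Here we integrated out the copies in the order $l=1,\dots,j$, using Hoeffding's lemma each time. Jensen's inequality and the best choice of $\lambda$ give $|\ex\Xi|\leq\sqrt{jq/2m}$. Therefore
\begin{equation}\label{walk}\big|\ex\Phi(t+\tau_1+\dots+\tau_j)-\Phi(t)\big|\leq\eps/8\qquad\text{for all }t\in G.\end{equation}

Expand $\Phi=\sum_\gamma b_\gamma\gamma$. By Parseval's identity, $\sum_\gamma|b_\gamma|\leq(|Y|/|E|)^{1/2}\leq e^{q/2}$. Let $\nu_\gamma=\ex\gamma(\tau)=\ex_w|\ex_{c\in T_w}\gamma(c)|^2$, let $\Delta=\{\gamma\colon\nu_\gamma\geq1/2\}$, and put $\Phi_1=\sum_{\gamma\in\Delta}b_\gamma\nu_\gamma^j\gamma$. By~\eqref{walk},
\[\|\Phi-\Phi_1\|_\infty\leq\eps/8+2^{-j}e^{q/2}\leq\eps/4.\]
By Lemma~\ref{sample}, $\ex\log(|W'|/|T_w|)\leq m(D+1)=O(d')$. Let $\tilde B$ be given by Lemma~\ref{chang}, applied to $T_w\subseteq W'$ with $\eta=\eps/16$.

For $t\in\tilde B$, the sequence $n\mapsto\Phi_1(nt)$ is bounded by 2. It extends to an exponential sum $f(u)=\sum_\theta c_\theta e^{i\theta u}$ on $\mathbb{R}$ in which all $|\theta|\leq\eps/8$. Bernstein's inequality~\cite[Chapter 11]{Boas} states that $\sup|f'|\leq\frac\eps8\sup|f|$. Since also $\sup|f|\leq2+\frac12\sup|f'|$, we get $\sup|f'|\leq\eps/2$. Hence $|\Phi_1(t)-\Phi_1(0)|\leq\eps/2$, and the result follows.\end{proof}

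\subsection{Grid norm inequalities}

For finite sets $U,V$ and $K\colon U\times V\to\mathbb{R}$, write
\[\bar K(u)=\ex_vK(u,v),\qquad K^\circ(u,u')=\ex_vK(u,v)K(u',v).\]
For even $p$, the quantity $\|K^\circ\|_p^{1/2}$ is a grid norm of $K$. The following facts are essentially from~\cite{KM,KLM}.

\begin{lemma}\label{grid}Let $p$ be an even positive integer and let $\eps\in(0,1)$.
\begin{itemize}
\item[\textbf{(i)}] For $K_i\colon U_i\times V\to\mathbb{R}$, $i=1,2$, the function $(u_1,u_2)\mapsto\ex_vK_1(u_1,v)K_2(u_2,v)$ has $L^p$ norm at most $\|K_1^\circ\|_p^{1/2}\|K_2^\circ\|_p^{1/2}$.
\item[\textbf{(ii)}] If $K\geq0$, $\bar K\geq1-\eps$ everywhere and $\|K^\circ\|_{2p/\eps}\leq1+\eps$, then $\|(K-\bar K)^\circ\|_p\leq10\eps$.
\item[\textbf{(iii)}] Let $m\in\mathbb{N}$ and $L,\theta\geq1$. Suppose that $K$ takes values in $\{0,\kappa\}$, where $0<\kappa\leq e^L$, and that $\ex_{u,u'\in Z}K^\circ(u,u')\leq\theta$ for all $Z\subseteq U$ with $|Z|\geq e^{-3mL}|U|$. Then $\|K^\circ\|_m\leq\theta+e^{-m}$.
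\end{itemize}\end{lemma}

\begin{proof}\textbf{(i)} The $p$th power of the norm is
\[\ex_{v_1,\dots,v_p}\Big(\ex_{u_1}\prod_{i=1}^pK_1(u_1,v_i)\Big)\Big(\ex_{u_2}\prod_{i=1}^pK_2(u_2,v_i)\Big).\]
Apply the Cauchy--Schwarz inequality.

\textbf{(ii)} Let $F=(K-\bar K)^\circ$. The same expansion shows that $\ex F^{p+1}\geq0$. As $p+1$ is odd, $\|F\|_p\leq\|F\|_{p+1}\leq2\|\max(F,0)\|_{p+1}$. By Bernoulli's inequality,
\[F(u,u')=K^\circ(u,u')-\bar K(u)\bar K(u')\leq K^\circ(u,u')-1+2\eps\leq\eps K^\circ(u,u')^{1/\eps}+2\eps.\]
The right-hand side has $L^{p+1}$ norm at most $\eps(1+\eps)^{1/\eps}+2\eps\leq5\eps$.

\textbf{(iii)} For $v\in V^m$, let $Z_v=\{u\colon K(u,v_i)\neq0\text{ for all }i\}$ and $\zeta_v=|Z_v|/|U|$. Then
\[\ex(K^\circ)^m=\kappa^{2m}\ex_v\zeta_v^2,\qquad\ex(K^\circ)^{m+1}=\kappa^{2m}\ex_v\zeta_v^2\ex_{u,u'\in Z_v}K^\circ(u,u').\]
The tuples with $\zeta_v<e^{-3mL}$ contribute at most $e^{(2m+2)L-6mL}\leq e^{-m}$ to the second expression. Hence $\|K^\circ\|_m^{m+1}\leq\theta\|K^\circ\|_m^m+e^{-m}$. If $\|K^\circ\|_m\geq1$ we divide by $\|K^\circ\|_m^m$, and otherwise there is nothing to prove.\end{proof}

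\section{Skew copies of oriented graphs}

The following proposition is our main technical result. It locates a part of $A$ in which the arcs are evenly distributed.

\begin{proposition}\label{key}There is an absolute constant $C_0$ for which the following holds. Let $0<\eps\leq1/500$, let $L,M,\ell,D\geq2$, and let $r\geq120\eps^{-2}$ be an integer. Put
\[M'=M+10\eps^{-1}L(rL+\ell),\qquad R=r^3(M'+D)+\eps^{-7}LM'.\]
Suppose that $N\geq16$, that $\log N\geq C_0\eps^{-5}L^4R\log\log N$, and that at least $e^{-M}N$ columns of $A\subseteq G\times G$ have size at least $2e^{-L}N$.

Then there are a set $X\subseteq G$ with $|X|\geq N^{1/2}$, a set $\Omega\subseteq A\cap(X\times G)$ whose columns over $X$ all have the same non-zero size, and a number $\kappa\in(0,e^L]$, such that the function
\[K\colon\Omega\times X\to\{0,\kappa\},\qquad K((x,y),z)=\kappa\,\id_\Omega(x,y+z-x),\]
has the following properties.
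\begin{itemize}
\item[\textbf{(a)}] If $T\subseteq X$ and $|T|\geq e^{-D}|X|$, then $\|\ex_{z\in T}K(\cdot,z)\|_r\leq(1+3\eps)e^{L/r}$.
\item[\textbf{(b)}] If $S,T\subseteq X$ and $|S|,|T|\geq e^{-\ell}|X|$, then $\ex_{P\in\Omega\cap(S\times G),\,z\in T}K(P,z)\geq1-240\eps$.
\end{itemize}\end{proposition}

We first deduce the theorems. In proving Theorem~\ref{general} we may assume that $H$ is a tournament on $[k]$. After increasing $L$ and $M$ by 1, we may also assume that $L,M\geq2$ and that the columns in question have size at least $2e^{-L}N$.

\begin{proof}[Proof of Theorem~\ref{general} \textbf{(ii)}]Put $\sigma=e^{-L}/2$. Apply Proposition~\ref{key} with $\eps=1/500$, $r=\lceil120\eps^{-2}\rceil$, $D=2$ and $e^{-\ell}=\sigma^k/2k$. This is allowed, as $R=O(L(M+kL^2))$.

Draw an arc from $x\in X$ to $z\in X$ if $z-x\in A_x-A_x$. By \textbf{(b)}, whenever $|S|,|T|\geq e^{-\ell}|X|$, at least $\sigma|S||T|$ arcs go from $S$ to $T$. So, for any $T$ of this size, fewer than $e^{-\ell}|X|$ vertices have fewer than $\sigma|T|$ out-neighbours in $T$. The same holds for in-neighbours.

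We choose distinct $x_1,\dots,x_k$ in turn. After $i$ choices, each $j>i$ will have a set $X_j$ of at least $\sigma^i|X|$ vertices joined to $x_1,\dots,x_i$ as $H$ requires. Initially $X_j=X$. All but at most $ke^{-\ell}|X|=\sigma^k|X|/2$ elements of $X_{i+1}$ have, for every $j>i+1$, at least $\sigma|X_j|$ neighbours of the required kind in $X_j$. Since $\sigma^k|X|/2>k$, we may take $x_{i+1}$ to be such an element, different from $x_1,\dots,x_i$. We then replace each $X_j$ by the set of these neighbours.\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} \textbf{(i)}]Set
\[\eta=(100k)^{-2},\quad\eps=10^{-4}\eta^2,\quad\zeta=\eps e^{-2kL},\quad\lambda=\log(e^L/\zeta),\quad p=2\lceil k^2L\rceil,\quad p'=p/\eta.\]
Apply Proposition~\ref{key} with $r=\lceil120\eps^{-2}\lambda\rceil$, $D=p'\lambda$ and $\ell=2$. This is allowed, as $R\leq k^{O(1)}L^3(M+L^3)$. Note that $r\geq p'$.

View $K$ as a function on $\Omega\times\Omega$, by letting $K(P,Q)=K(P,z)$ for $Q$ in column $z$. If $P$ and $Q$ lie in distinct columns and $K(P,Q)>0$, then $P\to Q$. By \textbf{(b)}, $\ex K\geq1-240\eps$. Write $K^\top$ for the transpose of $K$, and $\mu$ for density in $\Omega$.

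\medskip\noindent\textbf{Upper bounds in both directions.} We claim that for $K'\in\{K,K^\top\}$ and all $f\colon\Omega\to[0,1]$,
\begin{equation}\label{upper}\Big\|\ex_{Q\in\Omega}K'(\cdot,Q)f(Q)\Big\|_{p'}\leq(1+4\eps)\ex f+\zeta.\end{equation}
When $K'=K$, we may replace $f$ by its averages over columns. Writing $f$ as an integral of the indicators of its level sets, we may then assume that $f=\id_S$, where $S$ is a union of columns if $K'=K$. If $\mu(S)<e^{-\lambda}$, the left-hand side is at most $e^{L-\lambda}=\zeta$. So let $\mu(S)\geq e^{-\lambda}$, and note that $(1+3\eps)e^{2\lambda/r}\leq1+4\eps$. For $K'=K$ the claim now follows from \textbf{(a)}.

For $K'=K^\top$, let $T=\{z\in X\colon\ex_{P\in S}K(P,z)>1+4\eps\}$. If $|T|\geq e^{-D}|X|$, then H\"older's inequality and \textbf{(a)} give
\[1+4\eps<\ex_{P\in S,z\in T}K(P,z)\leq\mu(S)^{-1/r}(1+3\eps)e^{L/r}\leq1+4\eps,\]
a contradiction. Thus $\|\ex_{P\in S}K(P,\cdot)\|_{p'}\leq1+4\eps+e^{L-D/p'}=1+4\eps+\zeta$, and~\eqref{upper} follows.

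\medskip\noindent\textbf{Removing points of low degree.} Starting from $\Omega'=\Omega$, repeatedly delete from $\Omega'$ a point $P$ for which $\ex_{Q\in\Omega}K'(P,Q)\id_{\Omega'}(Q)<1-\eta$ for some $K'\in\{K,K^\top\}$. We claim that the deleted set never reaches density $\eta/8$.

If it does, then at some moment it is a set $F$ with $\eta/8\leq\mu(F)\leq\eta/6$, as $\Omega$ is large. By symmetry, we may assume that the set $F_1$ of points deleted on account of $K$ has $\mu(F_1)\geq\eta/16$. Split $\ex K$ according to the sets $F_1\times(\Omega\setminus F)$, $F_1\times F$ and $(\Omega\setminus F_1)\times\Omega$. The first contributes at most $(1-\eta)\mu(F_1)$. By H\"older's inequality and~\eqref{upper}, the second contributes at most
\[\mu(F_1)^{1-1/p'}\big((1+4\eps)\mu(F)+\zeta\big)\leq\eta\mu(F_1)/2,\]
where we used $\mu(F_1)^{-1/p'}\leq2$. By~\eqref{upper} for $K^\top$, the third contributes at most $(1+4\eps)(1-\mu(F_1))+\zeta$. Altogether, $\ex K\leq1+5\eps-\eta^2/32<1-240\eps$, a contradiction.

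From now on, all averages and norms are taken over the final set $\Omega'$. Both $K$ and $K^\top$ have all row averages at least $1-\eta$, and~\eqref{upper} holds with right-hand side $(1+\eta)\ex f+2\zeta$. Consequently, for any $K_1,\dots,K_i\in\{K,K^\top\}$ with $i\leq2k$,
\begin{equation}\label{product}\Big\|\ex_Q\prod_{j=1}^iK_j(P_j,Q)\Big\|_{p'}\leq(1+2\eta)^i,\end{equation}
the norm being over $(P_1,\dots,P_i)$. Indeed, fix $P_1,\dots,P_{i-1}$ and apply the inequality to $K_i$ and $f=e^{-(i-1)L}\prod_{j<i}K_j(P_j,\cdot)$. Then take the norm in the remaining variables, and use induction and $2\zeta e^{2kL}\leq\eta$. The case $i=2$ and Lemma~\ref{grid} \textbf{(ii)}, with $5\eta$ in place of $\eps$, give
\begin{equation}\label{balanced}\|(K'-\bar K')^\circ\|_p\leq50\eta\qquad\text{for }K'\in\{K,K^\top\}.\end{equation}

\medskip\noindent\textbf{Adding one vertex at a time.} Let $1\leq s<k$. For $j\leq s$, let $K_j=K$ if $H$ has an arc from $j$ to $s+1$, and $K_j=K^\top$ otherwise. Let $J_i=\prod_{j\leq i}K_j(P_j,Q)$, viewed as a matrix with rows $(P_1,\dots,P_i)$ and columns $Q$. Then
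\[\bar J_i=\bar K_i(P_i)\bar J_{i-1}+E_i,\qquad\text{where }\ E_i=\ex_Q\big(K_i(P_i,Q)-\bar K_i(P_i)\big)J_{i-1}.\]
By Lemma~\ref{grid} \textbf{(i)}, \eqref{product} and~\eqref{balanced}, we have $\|E_i\|_p\leq\sqrt{50\eta}\,(1+2\eta)^k\leq8\sqrt\eta$. Moreover,
\[\bar J_s\geq(1-\eta)^s-\sum_{i\leq s}|E_i|,\]
where $(1-\eta)^s\geq0.99$ and the sum has $L^p$ norm at most $0.08$. By Markov's inequality, $\bar J_s\geq1/2$ for all but a proportion $e^{-p}$ of the tuples $(P_1,\dots,P_s)$. For each such tuple, $J_s>0$ for a proportion at least $e^{-kL}/2$ of the points $Q$.

Let $\pi_s$ be the proportion of tuples $(P_1,\dots,P_s)$ such that $K(P_u,P_v)>0$ for all arcs $uv$ inside $[s]$. We have $\pi_1=1$, and we have just shown that $\pi_{s+1}\geq(\pi_s-e^{-p})e^{-kL}/2$. By induction, $\pi_s\geq e^{-2kL(s-1)}\geq2e^{-p}$ for all $s\leq k$. The proportion of $k$-tuples with two points in one column is at most $k^2/|X|\leq k^2N^{-1/2}<e^{-p}$. So some tuple is a skew copy of $H$.\end{proof}

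\begin{proof}[Proof of Theorem~\ref{main}]Let $|A|=\beta n^2>0$ and view $A$ as a subset of $G\times G$, where $G=\mathbb{Z}/2n\mathbb{Z}$. For $x,x',y,y'\in[n]$, the congruence $y+x'-x\equiv y'\pmod{2n}$ forces equality, so no new arcs appear. At least $\beta n/2$ columns have size at least $\beta n/2$. Now apply Theorem~\ref{general} \textbf{(i)} with $L=M=\log(4/\beta)$.\end{proof}

It remains to prove the proposition. Its statement is unaffected if we translate $A$ horizontally, or translate each column vertically by its own amount, and we do so freely.

\begin{proof}[Proof of Proposition~\ref{key}]Put $r_0=\lceil120\eps^{-2}\rceil$.

\medskip\noindent\textbf{Step 1. Density increment.} Given sets $A'_x\subseteq B$ of size $\alpha|B|$ and a non-empty set $Z$, write
\[g_{x,Z}(y)=\alpha^{-1}\ex_{z\in Z}\id_{A'_x}(y+z),\qquad\text{so that }\ \sum_{y\in G}g_{x,Z}(y)=|B|.\]

\begin{claim}\label{inc}Let $s\geq r_0$ be an integer, $D'\geq1$ and $\alpha\geq2e^{-L}$. Let $A'_x\subseteq B$, $x\in S$, be sets of size $\alpha|B|$. Let $W$ be a regular Bohr set of rank $d$ and radius $\rho$ with $|B+W|\leq2|B|$, and let $Z\subseteq W$ satisfy $|Z|\geq e^{-D'}|W|$. Suppose that
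\[\ex_{x\in S}\sum_yg_{x,Z}(y)^s>(1+\eps)^s|B|,\]
and put $d'=\eps^{-3}s^3L^2(D'+L)$. Then there are a set $S'\subseteq S$ with $|S'|\geq e^{-sL}|S|$ and a regular Bohr set $\tilde B\subseteq W$, of rank at most $d+O(d')$ and radius at least $\rho(2dd')^{-O(1)}$, such that $|W+\tilde B|\leq2|W|$ and each $A'_x$, $x\in S'$, has density at least $(1+\eps/4)\alpha$ in some translate of $\tilde B$.\end{claim}

\begin{proof}Write $g_x=g_{x,Z}$ and let $Y_x=\{y\colon g_x(y)\geq1+\eps/2\}$, a subset of $B+W$. Since $s\geq120\eps^{-2}$,
\[\sum_{y\notin Y_x}g_x(y)^s\leq(1+\eps/2)^s|B|\leq\frac\eps{40}(1+\eps)^s|B|.\]
Thus the functions $\psi_x=\id_{Y_x}-1+\eps/20$ satisfy
\begin{equation}\label{sift}\ex_{x\in S}\sum_yg_x(y)^s\psi_x(y)\geq\frac\eps{40}(1+\eps)^s|B|\geq|B|.\end{equation}
Let $W'$ be a $(1,1)$-narrowing of $W$, and sample $c,z,w$ as in Lemma~\ref{sample}, with $m=s$. Define
\[E_{x,w}=\{a\colon a+w_i\in A'_x\text{ for all }i\},\qquad F(x,w)=\sum_{a\in E_{x,w}}\ex_{c\in T_w}\psi_x(a-c).\]
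Note that $F(x,w)\leq|E_{x,w}|\leq|B|$. Expanding $g_x^s$ in~\eqref{sift} and substituting $a=y+c$, we obtain $\ex_w\ex_xF(x,w)\geq\alpha^s|B|$.

By Lemma~\ref{sample} and Markov's inequality, the probability that $|T_w|<\frac12(\alpha e^{-D'}/2)^s|W'|$ is at most $\alpha^s/2$. So we may fix $w$ with
\[|T_w|\geq e^{-2s(D'+L)}|W'|\qquad\text{and}\qquad\ex_{x\in S}F(x,w)\geq\alpha^s|B|/2.\]
Let $S'$ consist of those $x$ with $F(x,w)\geq\alpha^s|B|/4$. Then $|S'|\geq\alpha^s|S|/4\geq e^{-sL}|S|$. For $x\in S'$ we have
\[|E_{x,w}|\geq2e^{-sL}|B|\qquad\text{and}\qquad\ex_{a\in E_{x,w},c\in T_w}\id_{Y_x}(a-c)\geq1-\eps/20.\]
Also, $E_{x,w}$ lies in a translate of $B$, so $|Y_x|$ and $|E_{x,w}+W'|$ are at most $2|B|\leq e^{sL}|E_{x,w}|$.

Apply Proposition~\ref{ap} to $-T_w\subseteq W'$, with $q=sL$ and error $\eps/20$. It gives a single Bohr set $\tilde B\subseteq W'$, of the stated rank and radius, such that for every $x\in S'$,
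\[\ex_{a\in E_{x,w},\,c\in T_w,\,t\in\tilde B}g_x(a-c+t)\geq(1-\eps/10)(1+\eps/2)\geq1+\eps/4.\]
The left-hand side is $\alpha^{-1}$ times an average of densities of $A'_x$ in translates of $\tilde B$.\end{proof}

\noindent\textbf{Step 2. Iteration.} At stage $i$ we have a regular Bohr set $B$ and a subset $X_i$ of a translate of $B$, such that
\begin{itemize}
\item $|X_i|\geq e^{-M_i}|B|$, where $M_i=M+i(rL+\ell+2)$, and
\item each $A_x$, $x\in X_i$, has density at least $\alpha_i=2e^{-L}(1+\eps/4)^i$ in some translate of $B$.
\end{itemize}
At stage 0 we take $B=G$, with the trivial character as its only frequency and radius 1. Since $\alpha_i\leq1$, we always have $i\leq5L/\eps$, and so $M_i+1\leq M'$.

At a given stage, let $W$ be a $(2,\eps)$-narrowing of $B$ and let $W'$ be a $(3,1)$-narrowing of $W$. As $|B+W|\leq2|B|$, averaging gives a translate of $W$ containing at least $e^{-M_i}|W|/2$ elements of $X_i$. Let $X$ be the set of these elements. After translations, we may assume that $X\subseteq W$ and that each $A_x$, $x\in X$, has a subset $A'_x\subseteq B$ of size $\alpha|B|=\lceil\alpha_i|B|\rceil$. We stop if the following two conditions hold.
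\begin{itemize}
\item[\textbf{(A)}] For all $Z\subseteq W$ with $|Z|\geq e^{-M'-D}|W|$,
\[\ex_{x\in X}\sum_yg_{x,Z}(y)^r\leq(1+\eps)^r|B|.\]
\item[\textbf{(B)}] For all $S\subseteq X$ with $|S|\geq e^{-\ell}|X|$ and all $Z\subseteq W'$ with $|Z|\geq e^{-6LM'/\eps}|W'|$,
\[\ex_{x\in S}\sum_yg_{x,Z}(y)^{r_0}\leq(1+\eps)^{r_0}|B|.\]
\end{itemize}
If one of them fails, we apply Claim~\ref{inc} to $W$ or to $W'$ accordingly. In both cases $d'=O(\eps^{-3}L^2R)$. We get a set $S'\subseteq X$ with $|S'|\geq e^{-rL-\ell}|X|$ and a Bohr set $\tilde B$ with $|W+\tilde B|\leq2|W|$. By averaging, some translate of $\tilde B$ contains at least $e^{-M_{i+1}}|\tilde B|$ elements of $S'$. These form $X_{i+1}$, and we continue with $\tilde B$ in place of $B$.

All ranks that occur are $O(\eps^{-4}L^3R)$, hence at most $\log N$. So each stage multiplies the radius by at least $(\log N)^{-O(1)}$. When we stop, provided $C_0$ is large enough,
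\[|W|\geq N\exp\big(-O(\eps^{-5}L^4R\log\log N)\big)\geq N^{3/4}\qquad\text{and}\qquad|X|\geq e^{-M'}|W|\geq N^{1/2}.\]
We now define
\[\Omega=\{(x,y)\colon x\in X,\ y\in A'_x\},\qquad B^+=B+2W,\qquad\kappa=\frac{|B^+|}{\alpha|B|}.\]
Note that $\kappa\alpha\leq1+\eps$, and hence $\kappa\leq e^L$.

\medskip\noindent\textbf{Step 3. Upper bound for arcs.} Let $T$ be as in \textbf{(a)}. Then $|T|\geq e^{-M'-D}|W|$, and $\ex_{z\in T}K((x,y),z)=\kappa\alpha\,g_{x,T}(y-x)$. By \textbf{(A)},
\[\Big\|\ex_{z\in T}K(\cdot,z)\Big\|_r^r\leq\frac{(\kappa\alpha)^r}{\alpha|B|}\ex_{x\in X}\sum_yg_{x,T}(y)^r\leq e^L(1+\eps)^{2r},\]
which proves \textbf{(a)}.

\medskip\noindent\textbf{Step 4. Lower bound for arcs.} Let $S,T$ be as in \textbf{(b)}, and define, for $z\in G$,
\[\Psi(z)=\frac{\kappa^2}{|B^+|}\ex_{x\in S}\sum_{y\in G}\id_{A'_x}(y+x)\id_{A'_x}(y+z).\]
The average in \textbf{(b)} equals $\ex_{z\in T}\Psi(z)$. The first factor in $\Psi$ does not involve $z$, but we can give it a free variable by shifting $y$. Fix $u\in W+2W'$, let $V=S\times B^+$, and define $K_1,K_2\colon W'\times V\to\{0,\kappa\}$ by
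\[K_1(t,(x,y))=\kappa\id_{A'_x}(y+x+t),\qquad K_2(t,(x,y))=\kappa\id_{A'_x}(y+u+t).\]
The shifts $x+t$ and $u+t$ lie in $2W$, so sums over $y\in B^+$ may be extended to $G$. It follows that $\bar K_1=\bar K_2=1$ and
\begin{equation}\label{loop}\Psi(u+t'-t)-1=\ex_{v\in V}\big(K_1(t,v)-1\big)\big(K_2(t',v)-1\big).\end{equation}

Choose an even integer $p\in[2M',3M']$ and let $m=\lceil p/3\eps\rceil$, so that $1/\eps\leq m\leq2M'/\eps$. If $Z\subseteq W'$ has density at least $e^{-3mL}$, then \textbf{(B)} gives, for $i=1,2$,
\[\ex_{t,t'\in Z}K_i^\circ(t,t')=\Big\|\ex_{t\in Z}K_i(t,\cdot)\Big\|_2^2\leq\Big\|\ex_{t\in Z}K_i(t,\cdot)\Big\|_{r_0}^2\leq(1+\eps)^4\leq1+5\eps.\]
By Lemma~\ref{grid} \textbf{(iii)}, $\|K_i^\circ\|_m\leq1+6\eps$. By Lemma~\ref{grid} \textbf{(ii)}, $\|(K_i-1)^\circ\|_p\leq60\eps$. Finally, Lemma~\ref{grid} \textbf{(i)} and~\eqref{loop} give
\[\ex_{t,t'\in W'}\big(\Psi(u+t'-t)-1\big)^p\leq(60\eps)^p.\]
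Average this over $u\in W+2W'$. Each $z\in W$ occurs as $u+t'-t$ with probability $1/|W+2W'|\geq1/2|W|$, so $\ex_{z\in W}(\Psi(z)-1)^p\leq2(60\eps)^p$. Since $|T|\geq e^{-M'-\ell}|W|\geq e^{-p}|W|$, H\"older's inequality yields
\[\ex_{z\in T}|\Psi(z)-1|\leq2^{1/p}e\cdot60\eps\leq240\eps.\]
This proves \textbf{(b)}.\end{proof}

\section{Dense sets lacking large tournaments}

\begin{proof}[Proof of Theorem~\ref{lower}]Let $p$ be a prime with $n<p\leq2n$, let $\rho=1/500$, and write $\|\cdot\|$ for the distance to the nearest integer. For each $x\in[n]$, choose $\theta_{x,1},\theta_{x,2},\theta_{x,3}\in\mathbb{Z}/p\mathbb{Z}$, all uniformly and independently. Divide $(\mathbb{R}/\mathbb{Z})^3$ into $500^3$ cubes of side $\rho$. Classify the elements $y\in[n]$ by the cube that contains $(\theta_{x,l}y/p)_{l\leq3}$, and let $A_x$ be a largest class. Then $|A_x|\geq500^{-3}n$, and $\|\theta_{x,l}h/p\|\leq\rho$ for all $h\in A_x-A_x$.

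Call a sequence $x_0,\dots,x_j$ of distinct elements of $[n]$ a \textit{chain} if $x_{i'}-x_i\in A_{x_i}-A_{x_i}$ whenever $i'<i$. We have to bound the lengths of chains. For any sequence of distinct elements, put
\[\Theta_i=\{\theta\in\mathbb{Z}/p\mathbb{Z}\colon\|\theta(x_{i'}-x_0)/p\|\leq2\rho\text{ for all }i'\leq i\},\qquad\mu_i=|\Theta_i|/p.\]
Thus $\mu_0=1$, $\mu_1\leq1/100$, and the $\mu_i$ are non-increasing and at least $1/p$. In a chain we have $\theta_{x_i,l}\in\Theta_i$ for all $i$ and $l$. So a given sequence is a chain with probability at most $\prod_{i=1}^j\mu_i^3$.

Call step $i\geq1$ \textit{slow} if $\mu_i\geq\frac34\mu_{i-1}$, and \textit{fast} otherwise. The first step is fast, and there are $O(\log p)$ fast steps. At a slow step,
\[\ex_{\theta\in\Theta_{i-1}}\cos\big(2\pi\theta(x_i-x_0)/p\big)\geq\tfrac34\cos(4\pi\rho)-\tfrac14\geq\tfrac14.\]
By Parseval's identity, given $x_0,\dots,x_{i-1}$, at most $16/\mu_{i-1}$ choices of $x_i$ make step $i$ slow. Give step $i$ the weight $w_i=1/(64\mu_{i-1}^2)$ if it is slow and $w_i=1/(4p)$ if it is fast, and give a sequence the product of the weights of its steps. Then $\sum_{x_i}\mu_i^3w_i\leq1/2$ for any $x_0,\dots,x_{i-1}$. Hence the expected total weight of all chains with at least one step is at most $n\sum_{j\geq1}2^{-j}\leq p$. Fix a choice of the $\theta_{x,l}$ for which every chain has weight at most $p$.

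A slow step preceded by $f$ fast steps has $\mu_{i-1}\leq\min(1/100,(3/4)^f)$, so its weight is at least $(4/3)^f$. Given a chain and an integer $E\geq1$, consider its longest initial segment with fewer than $2E$ fast steps. If this segment has $s$ slow steps that are preceded by at least $E$ fast ones, then
\[(4/3)^{Es}(4p)^{-2E}\leq p,\]
so $s=O(\log p)$. Every slow step is counted in this way for one of $O(\log\log p)$ powers of two $E$. The chain therefore has $O(\log p\log\log p)$ steps.\end{proof}

\end{document}
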